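\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The best constants in Aizenberg's multidimensional
analogue of Bohr's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aizenberg proved that the second Bohr radius of every bounded complete
$n$-circular domain exceeds $1-\sqrt[n]{2/3}\sim 0.405\ldots/n$. For
convex domains we raise this bound to the best possible one in every
dimension. It is the root $\rho_n\sim 0.446\ldots/n$ of an explicit
equation, and only hypercones attain it. Without convexity, we show
that Aizenberg's constant is the best possible for every $n$. We also
find the exact asymptotics of the radius for the domains
$|z_1|^p+\ldots+|z_n|^p<1$, $1<p<\infty$. For the ball it is
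$\frac{\sqrt e}{2}\,\frac{\log n}{n}$.
\end{abstract}

\section{Preliminaries}

Our starting point is Bohr's theorem \cite{B}, whose sharp constant is
due to M.~Riesz, I.~Schur and F.~Wiener.

\begin{teo}[Bohr]
Let $|\sum_{k\ge0}c_kz^k|<1$ for $|z|<1$. Then
$\sum_{k\ge0}|c_k|r^k\le1$ for $r\le1/3$, and no larger number can
replace $1/3$.
\end{teo}

Boas and Khavinson \cite{BK} studied one extension of this theorem to
several variables, and Aizenberg \cite{A1} introduced a second one,
which is our subject. Let $D\subset\C^n$, $n\ge2$, be a bounded
complete $n$-circular (Reinhardt) domain, and put
$d_\alpha(D)=\sup_D|z^\alpha|$. The \emph{second Bohr radius} $B_n(D)$
is the largest $r$ for which every holomorphic function
$$f(z)=\sum_\alpha c_\alpha z^\alpha,\qquad |f|<1\ \text{ in }D,
\eqno{(1)}$$
satisfies
$$\sum_\alpha\sup_{r\cdot D}|c_\alpha z^\alpha|
=\sum_\alpha|c_\alpha|\,d_\alpha(D)\,r^{|\alpha|}\le1.\eqno{(2)}$$
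Requiring strict inequality in (2) does not change the supremum of
such $r$. For $0<p<\infty$ let
$$D_p=\{z\in\C^n:\ |z_1|^p+\ldots+|z_n|^p<1\}.$$
By a \emph{hypercone} we mean a domain $\{\sum\lambda_j|z_j|<1\}$ with
all $\lambda_j>0$. Since $B_n(D)$ is invariant under dilations of the
coordinates, all hypercones have the same radius as $D_1$.

\begin{teo}[Aizenberg \cite{A1}]
Every bounded complete $n$-circular domain satisfies
$$B_n(D)>1-\sqrt[n]{2/3}.\eqno{(3)}$$
On the other hand, $B_n(D_1)\le x_0/n$, where $x_0=0.44666\ldots$ is
the positive root of $\sum_{k\ge1}x^k/k^k=1/2$.
\end{teo}

\begin{teo}[Boas \cite{Bo}]
For $1\le p\le2$ one has $B_n(D_p)<4(\log n)/n$. For $p\ge2$,
$$\frac13\Bigl(\frac1n\Bigr)^{\frac12+\frac1p}\le B_n(D_p)
<4\Bigl(\frac{\log n}n\Bigr)^{\frac12+\frac1p}.$$
\end{teo}

For $1\le p\le2$ the lower bound given in \cite{Bo} is (3). Defant,
Garc\'{\i}a and Maestre \cite{DGM} extended such estimates to general
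domains, and Das \cite{D} obtained a lower bound for $B_n(D_p)$
containing a logarithmic factor. Vector-valued versions and recent
accounts are in \cite{AV,H}. For the polydisk, Bayart, Pellegrino and
Seoane-Sep\'ulveda \cite{BPS} proved that the radius is asymptotic to
$\sqrt{(\log n)/n}$. As far as we know, the best constant in (3) has
not been determined, either for all domains or for convex ones.

\section{Main Results}

We first show that any improvement of (3) needs a hypothesis on the
domain.

\begin{teo}
For every $n$,
$$\inf_DB_n(D)=\lim_{p\to0}B_n(D_p)=1-\sqrt[n]{2/3},$$
where the infimum is over all bounded complete $n$-circular domains.
\end{teo}

Convexity is such a hypothesis. With the convention $0^0=1$, put
$$d^\circ_\alpha=d_\alpha(D_1)=
\frac{\alpha_1^{\alpha_1}\cdots\alpha_n^{\alpha_n}}{|\alpha|^{|\alpha|}},
\qquad h_\alpha=\frac{|\alpha|!}{\alpha!}\,d^\circ_\alpha,
\eqno{(4)}$$
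and let $\rho_n$ be the positive root of the equation
$$\sum_{\alpha\ne0}h_\alpha r^{|\alpha|}=\frac12.\eqno{(5)}$$

\begin{teo}
For every $n\ge2$ and every bounded convex complete $n$-circular
domain $D$,
$$B_n(D)\ge\rho_n.\eqno{(6)}$$
Equality holds if and only if $D$ is a hypercone.
\end{teo}

\paragraph{Remark 1.}
We have $h_\alpha\le1$, with equality only when $z^\alpha$ is a power
of one variable. Replacing every $h_\alpha$ by $1$ in (5) gives the
constant in (3), so $\rho_n>1-\sqrt[n]{2/3}$ for all $n\ge2$. For
example, $\rho_2=0.19137\ldots$, while $1-\sqrt{2/3}=0.18350\ldots$.
The numbers $n^{-k}\sum_{|\alpha|=k}h_\alpha$ are at most $1$ and tend
to $k^{-k}$ as $n\to\infty$. Hence $n\rho_n\to x_0$, whereas
$n(1-\sqrt[n]{2/3})\to\log(3/2)=0.40546\ldots$. The easy inequality
$B_n(D_1)\le\rho_n$ is implicit in \cite{A1}; see the proof of
Theorem~6 and Remark~3 there.

\medskip
For the domains $D_p$ with $p>1$ even the order in (3) can be improved.
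The next theorem closes the gaps between the bounds of Theorems 2
and~3 for these domains, including the constant factors.

\begin{teo}
Let $p$ be fixed and $n\to\infty$. If $1<p\le2$, then
$$B_n(D_p)\sim\Bigl(1-\frac1p\Bigr)\Bigl(\frac{epA_p}2\Bigr)^{1/p}
\frac{\log n}n,\qquad A_p=\sup_{t>0}\frac{\log(1+t^2)}{t^p}.$$
If $2<p<\infty$, then
$$B_n(D_p)\sim e^{1/p}
\Bigl(\frac p{p+2}\,\frac{\log n}n\Bigr)^{\frac12+\frac1p}.$$
\end{teo}

\paragraph{Corollary.}
Since $A_2=1$, the Euclidean ball satisfies
$$B_n(D_2)\sim\frac{\sqrt e}2\,\frac{\log n}n.$$

\section{Proofs}

Let $\mathcal P(D)$ be the class of holomorphic functions
$$G=1+\sum_{\alpha\ne0}b_\alpha z^\alpha=\sum_{k\ge0}P_k,
\qquad \re G>\frac12\ \text{ in }D,$$
where $P_k$ is homogeneous of degree $k$. We always write
$u_\alpha=|b_\alpha|d_\alpha(D)$. For $z\in\overline D$, the Herglotz
theorem applied to $2G(\lambda z)-1$, $|\lambda|<1$, gives a probability
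measure $\mu_z$ on the unit circle with
$$P_k(z)=\int\zeta^k\,d\mu_z(\zeta),\qquad k\ge0.\eqno{(7)}$$
Thus $|P_k|\le1$ on $\overline D$, and $u_\alpha\le1$ by the Cauchy
inequalities. The following reduction is known \cite{AAD,A2}.

\begin{lem}
We have $r\le B_n(D)$ if and only if every $G\in\mathcal P(D)$ satisfies
$$\sum_{\alpha\ne0}u_\alpha r^{|\alpha|}\le\frac12.\eqno{(8)}$$
\end{lem}

\paragraph{Proof.}
In (1) we may assume $c_0\ge0$. Then
$G=\frac12+\frac{1-f}{2(1-c_0)}$ belongs to $\mathcal P(D)$, and (8)
gives (2). Conversely, for $G\in\mathcal P(D)$ the function
$f=e^{-\varepsilon(2G-1)}$ satisfies (1), with $c_0=e^{-\varepsilon}$
and $c_\alpha=-2\varepsilon b_\alpha+O(\varepsilon^2)$ for $\alpha\ne0$.
Letting $\varepsilon\to0$ in (2), we see that every finite partial sum
in (8) is at most $1/2$.

\paragraph{Proof of Theorem 4.}
Fix $r$ with $1-\sqrt[n]{2/3}<r<1$, so that
$\sum_{\alpha\ne0}r^{|\alpha|}>1/2$. Call a multi-index primitive if the
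greatest common divisor of its components is $1$. Every nonzero
multi-index is a multiple of exactly one primitive index. So there is a
finite set $\mathcal A$ of primitive indices with
$$\sum_{\alpha\in\mathcal A}\sum_{k\ge1}r^{k|\alpha|}>\frac12.$$

On the compact set $\{t_j\ge0,\ \sum t_j\le1\}$ the function
$t^\alpha/d^\circ_\alpha$ takes its maximum $1$ only at
$\alpha/|\alpha|$. These points are distinct for distinct
$\alpha\in\mathcal A$. Hence there is $\theta\in(0,1)$ such that at
each point at most one of these functions exceeds $\theta$.

Put $m_\alpha(z)=z^\alpha/d_\alpha(D_p)$. With $t_j=|z_j|^p$ we have
$|m_\alpha(z)|^p=t^\alpha/d^\circ_\alpha$. So at each point of $D_p$ all
the $|m_\alpha|$, $\alpha\in\mathcal A$, are less than $1$, and at most
one exceeds $\theta^{1/p}$. Since $\re\frac w{1-w}>-\frac12$ for
$|w|<1$, the function
$$G=1+\frac1{1+2\eta}\sum_{\alpha\in\mathcal A}
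\frac{m_\alpha}{1-m_\alpha},\qquad
\eta=\frac{|\mathcal A|\,\theta^{1/p}}{1-\theta^{1/p}},$$
belongs to $\mathcal P(D_p)$. As $d_{k\alpha}=d_\alpha^k$, it has
$u_{k\alpha}=1/(1+2\eta)$ for all $\alpha\in\mathcal A$ and $k\ge1$.
Now $\eta\to0$ as $p\to0$, so (8) fails for all small $p$. Thus
$B_n(D_p)<r$ for such $p$. Together with (3), this proves the theorem.

\medskip
For Theorem 5 we need to estimate the coefficients of a polynomial by
its values on the simplex
$\Sigma=\{t\in\mathbf R^n:\ t_j\ge0,\ \sum t_j=1\}$, whose vertices we
denote by $e_1,\ldots,e_n$. We use Kellogg's theorem \cite{K}, which
also follows from Banach's theorem on symmetric multilinear forms
\cite{Ba}: \emph{if a real homogeneous polynomial of degree $m$ has
modulus at most $1$ on the Euclidean unit sphere, then its coefficient
at $x^\gamma$ has modulus at most $m!/\gamma!$.} Multiplying by a
unimodular constant and taking the real part extends this to complex
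coefficients. Put
$$N_\beta=\begin{cases}
54&\text{if $\beta=e_i+e_j+e_l$ with $i,j,l$ distinct},\\
(2|\beta|)!/(2\beta)!&\text{otherwise.}\end{cases}$$

\begin{lem}
There are points $t(\beta)\in\Sigma$, $|\beta|\ge2$, with the following
property. If $R$ is a homogeneous polynomial of degree $|\beta|$ and
$|R(t)|\le\sum\lambda_jt_j$ on $\Sigma$, then its coefficient at
$z^\beta$ has modulus at most
$$N_\beta\sum_j\lambda_jt_j(\beta).\eqno{(9)}$$
Moreover, $t_j(\beta)=0$ if $\beta_j=0$, and
$t(\pi\beta)=\pi t(\beta)$ for every permutation $\pi$ of the
coordinates.
\end{lem}

\paragraph{Proof.}
Let $\Sigma_\beta$ be the face of $\Sigma$ spanned by the $e_j$ with
$\beta_j>0$. Set the other variables equal to zero and substitute
$t_j=x_j^2$. By Kellogg's theorem the coefficient at $z^\beta$ has
modulus at most $\frac{(2|\beta|)!}{(2\beta)!}\max_{\Sigma_\beta}|R|$.
For $\beta=e_i+e_j+e_l$ the coefficient equals
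$$\sum_{\emptyset\ne I\subset\{i,j,l\}}(-1)^{3-|I|}
R\Bigl(\sum_{m\in I}e_m\Bigr),$$
which gives the constant $27+3\cdot8+3=54$ instead.

By the Hahn--Banach and Riesz theorems, the coefficient is
$\int R\,d\nu$ for a measure $\nu$ on $\Sigma_\beta$, independent of
$R$, of total variation at most $N_\beta$. Then (9) holds with
$t(\beta)$ the barycenter of $|\nu|$. It also holds with each of the
points $\pi^{-1}t(\pi\beta)\in\Sigma_\beta$. Replacing $t(\beta)$ by
their average over $\pi$ gives the required symmetry.

\paragraph{Proof of Theorem 5.}
Dilate the coordinates so that $d_{e_j}(D)=1$ for all $j$. Then
$e_j\in\overline D$, and by convexity $\Sigma\subset\overline D$ and
$D_1\subset D$. Let $G\in\mathcal P(D)$. After rotating the coordinates
we have
$$P_1=\ell=\sum a_jz_j,\qquad 0\le a_j\le1.$$
Put $\delta_j=1-a_j$. Since $\sum a_j|z_j|\le1$ on $D$,
$$a^\alpha d_\alpha(D)\le d^\circ_\alpha.\eqno{(10)}$$
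Our aim is the inequality
$$\sum_{\alpha\ne0}(u_\alpha-h_\alpha)r^{|\alpha|-1}
\le-\frac1{50}\sum_j\delta_j
\qquad\text{for}\quad 0<r\le r_n=\frac{0.45}{n+1/3}.\eqno{(11)}$$
The terms of degree one contribute exactly $-\sum\delta_j$. We shall
show that the other terms cannot make up this loss.

For $k\ge2$ let $R_k=P_k-2\ell P_{k-1}+\ell^2P_{k-2}$. By (7), for
$z\in\overline D$,
$$|R_k(z)|=\Bigl|\int\zeta^{k-2}(\zeta-\ell(z))^2d\mu_z\Bigr|
\le\int|\zeta-\ell(z)|^2d\mu_z=1-|\ell(z)|^2.\eqno{(12)}$$
Expanding $(1-\ell)^2G$ gives the identity of power series
$$G=\frac1{1-\ell}+E,\qquad
E=\sum_\alpha E_\alpha z^\alpha=\frac1{(1-\ell)^2}\sum_{k\ge2}R_k.
\eqno{(13)}$$
We divide the indices into three sets:
$$J_1=\{j:\delta_j\le\tfrac14\},\quad
J_2=\{j:\tfrac14<\delta_j\le\tfrac13\},\quad
J_3=\{j:\delta_j>\tfrac13\}.$$

\medskip
\emph{Step 1. Terms of degree two.}
Write $v_j=b_{2e_j}$, $\sigma_j=1-a_j^2$ and $w_j=R_2(e_j)=v_j-a_j^2$.
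By (12), $|w_j|\le\sigma_j\le2\delta_j$. Let $\varepsilon_j$ equal
$\frac14|1-v_j|$ on $J_1$, $\frac{13}{12}\delta_j$ on $J_2$, and
$\frac12$ on $J_3$. We claim that
$$u_{e_i+e_j}\le\tfrac12+\varepsilon_i+\varepsilon_j,\qquad i\ne j.
\eqno{(14)}$$
This is clear if $i$ or $j$ lies in $J_3$, so assume that neither does.

Choose $\tau=\tau_ie_i+\tau_je_j\in\overline D$ with $\tau_i,\tau_j>0$
and $\tau_i\tau_j=d_{e_i+e_j}(D)$. By convexity, moving from $\tau$
towards $e_i$ cannot increase this product, so
$(1-2\tau_i)\tau_j\le0$. Hence $\tau_i$, and likewise $\tau_j$, lies in
$[\frac12,1]$. Let $\theta_m=\sigma_m$ for $m\in J_1$ and $\theta_m=0$
for $m\in J_2$. Then
$$\theta_i\tau_i^2+\theta_j\tau_j^2\le2a_ia_j\tau_i\tau_j.$$
Indeed, after division by $\tau_i\tau_j$ this follows from
$\frac7{16}\cdot\frac52<2(\frac34)^2$ if both indices lie in $J_1$, and
from $\frac7{16}\cdot2<2\cdot\frac34\cdot\frac23$ if just one does. Now
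$$b_{e_i+e_j}\tau_i\tau_j=R_2(\tau)
+\Bigl(2a_ia_j\tau_i\tau_j-\sum_{m=i,j}\theta_m\tau_m^2\Bigr)
-\sum_{m=i,j}(w_m-\theta_m)\tau_m^2.$$
The triangle inequality and (12) give
$$u_{e_i+e_j}\le1-X_i\tau_i^2-X_j\tau_j^2,\qquad
X_m=a_m^2+\theta_m-|w_m-\theta_m|.$$
It remains to check that $X_m\tau_m^2\ge\frac14-\varepsilon_m$. For
$m\in J_1$ this holds because $X_m=1-|1-v_m|\ge1-2\sigma_m>0$. For
$m\in J_2$ we have $X_m\ge2a_m^2-1$. If $2a_m^2\ge1$, then
$X_m\tau_m^2\ge\frac14-\frac12\sigma_m\ge\frac14-\delta_m$. Otherwise
$$X_m\tau_m^2\ge2a_m^2-1=\tfrac14-\tfrac{13}{12}\delta_m
+(\tfrac13-\delta_m)(\tfrac94-2\delta_m)\ge\tfrac14-\varepsilon_m.$$
This proves (14). Since $h_{2e_j}=1$ and $h_{e_i+e_j}=\frac12$, we get
$$\sum_{|\alpha|=2}(u_\alpha-h_\alpha)
\le\sum_j\bigl[(n-1)\varepsilon_j-(1-|v_j|)\bigr].\eqno{(15)}$$

For $j\notin J_1$ we shall use only $|v_j|\le1$. For $j\in J_1$ write
$|1-v_j|=2\sigma_jt$ with $0\le t\le1$. The inequality
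$|(1-v_j)-\sigma_j|\le\sigma_j$ gives $\re(1-v_j)\ge2\sigma_jt^2$, whence
$$1-|v_j|\ge\tfrac12(1-|v_j|^2)\ge2\sigma_jt^2-2\sigma_j^2t^2
=2a_j^2\sigma_jt^2\ge\tfrac98\sigma_jt^2.$$
Therefore, for $j\in J_1$,
$$(n-1)\varepsilon_j-(1-|v_j|)\le c_n\delta_j,\qquad
c_n=\max_{0\le t\le1}\bigl[(n-1)t-\tfrac94t^2\bigr].\eqno{(16)}$$
Here $c_2=\frac19$, $c_3=\frac49$ and $c_4=1$. As $c_{n+1}\le c_n+1$, we
have $c_n\le n-3$ for $n\ge4$.

\medskip
\emph{Step 2. Terms of higher degree.}
Let $\Delta_\alpha=\max(u_\alpha-h_\alpha,0)$. Then
$\Delta_\alpha\le1-h_\alpha$, so $\Delta_\alpha=0$ for powers of one
variable. By (13) and (10), also
$\Delta_\alpha\le|E_\alpha|d_\alpha(D)$. Using (10) once more, we obtain
$$\Delta_\alpha=a^\alpha\Delta_\alpha+(1-a^\alpha)\Delta_\alpha
\le|E_\alpha|d^\circ_\alpha+(1-h_\alpha)\sum_j\alpha_j\delta_j.
\eqno{(17)}$$

On $\Sigma$ we have $\ell(t)=1-\sum\delta_jt_j$, so (12) gives
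$|R_k(t)|\le2\sum\delta_jt_j$. Put $s=z_1+\ldots+z_n$. By Lemma 2, the
series $E$ is majorized coefficientwise by $\sum\delta_jF_j$, where
$$F_j=\frac2{(1-s)^2}\sum_{|\beta|\ge2}N_\beta t_j(\beta)z^\beta.$$
Each $F_j$ is divisible by $z_j$, and permutations of the variables
permute the $F_j$. Their sum is
$$F=\sum_\alpha f_\alpha z^\alpha
=\frac2{(1-s)^2}\sum_{|\beta|\ge2}N_\beta z^\beta.$$
Define
$$S=\frac1n\sideset{}{'}\sum_{|\alpha|\ge3}
f_\alpha d^\circ_\alpha r^{|\alpha|-1},\qquad
V=\sum_{|\alpha|\ge3}\alpha_1(1-h_\alpha)r^{|\alpha|-1},$$
where the prime excludes powers of one variable. By symmetry, the
primed sum formed with the coefficients of any one $F_j$ equals $S$.

To monomials whose variables all have indices in $J_1$ we apply (17).
Only the $F_j$ with $j\in J_1$ contain such monomials. To the other
monomials we apply
$\Delta_\alpha\le(1-h_\alpha)\sum_{j\notin J_1}\alpha_j$. This gives
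$$\sum_{|\alpha|\ge3}(u_\alpha-h_\alpha)r^{|\alpha|-1}
\le(S+V)\sum_{j\in J_1}\delta_j+V\,(|J_2|+|J_3|).\eqno{(18)}$$

Recall that $4\delta_j>1$ on $J_2$ and $3\delta_j>1$ on $J_3$. By (15),
(16) and (18), inequality (11) will follow if each of the numbers
$$c_nr+S+V,\qquad\tfrac{13}{12}(n-1)r+4V,\qquad\tfrac32(n-1)r+3V
\eqno{(19)}$$
is at most $0.98$. They depend only on $n$ and $r$, and they increase
with $r$. So in the next two steps we take $r=r_n$. Then
$r\le r_2=27/140<0.2$ and
$$x:=nr=0.45-r/3.$$

\medskip
\emph{Step 3. The estimate of $V$.}
Let $H_k=\sum_{|\alpha|=k}h_\alpha$. From (4) we find $H_1=n$,
$H_2=n(n+3)/4$, $H_3=n(n^2+9n+17)/27$ and $H_4\ge n$. Hence
$$\frac{H_2r}n=0.1125+\frac23r,\qquad
\frac{H_3r^2}n=0.0075+\frac5{36}r+\frac{127}{243}r^2.\eqno{(20)}$$
Since $\sum_\alpha\alpha_1r^{|\alpha|-1}=(1-r)^{-n-1}$, we have
$$V\le(1-r)^{-n-1}-1-(n+1)r-3H_3r^2/n.$$
Here $(n+1)r=0.45+\frac23r$, and
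$$(1-r)^{-n-1}=\exp\Bigl[\Bigl(0.45+\frac{2r}3\Bigr)
\Bigl(1+\frac r2+\frac{r^2}3+\ldots\Bigr)\Bigr]
=e^{0.45}\Bigl(1+\frac{107}{120}r\Bigr)+r^2\Psi(r),$$
where $\Psi$ is a power series with positive coefficients independent
of $n$. For $n=2$ the left side is $(140/113)^3$, which gives
$\Psi(r)\le\Psi(r_2)<1.72$. Thus
$(1-r)^{-n-1}\le1.5684+1.3985r+1.72r^2$, and
$$V\le0.0959+0.3152r+0.153r^2\le0.096+0.35r.\eqno{(21)}$$
As $(n-1)r=0.45-\frac43r$, the second and third numbers in (19) are at
most $0.872$ and $0.963$.

\medskip
\emph{Step 4. The estimate of $S$.}
Let $\omega_m=(m+1)^{m+1}/m^m$, so that
$d^\circ_{\beta+e_i}/d^\circ_\beta=\omega_{\beta_i}/\omega_{|\beta|}$.
The function $\chi_m=\omega_m/(2m+1)$ increases with $m\ge0$, because
its logarithmic derivative is $\log(1+1/m)-2/(2m+1)>0$. Also
$\omega_0=1$, $\omega_1=4$, $\chi_2=27/20$ and $\chi_m\to e/2$. It
follows that $\omega_m\le1+3m$ for all integers $m\ge0$. So for
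$|\beta|=k\ge2$,
$$r\sum_i\frac{d^\circ_{\beta+e_i}}{d^\circ_\beta}
\le\frac{20(n+3k)r}{27(2k+1)}\le\frac{4(n+6)r}{27}
=\frac1{15}+\frac{68}{81}r=:\gamma.$$
Thus, on series without terms of degree less than $2$, multiplication
by $s$ increases the norm
$\sum|g_\alpha|d^\circ_\alpha r^{|\alpha|}$ by a factor of at most
$\gamma$. Put
$$M_k=\sum_{|\beta|=k}N_\beta d^\circ_\beta,\qquad
A=\frac2n\sum_{k\ge2}M_kr^{k-1}.$$
We conclude that
$\frac1n\sum_\alpha f_\alpha d^\circ_\alpha r^{|\alpha|-1}
\le A(1-\gamma)^{-2}$.

Direct computation gives
$$\frac{M_2}n=\frac{3n+1}4,\qquad\frac{M_3}n=\frac{3n^2+11n-5}9,\qquad
\frac{M_4}n=\frac{105n^3+210n^2-49n-10}{256}.$$
The terms of $F$ of degree two contribute $2M_2r/n=0.675$ to the sum
just estimated, and $F(z_1,0,\ldots,0)=2z_1^2(1-z_1)^{-3}$. Removing
the terms that do not occur in $S$, we get
$$S\le\frac A{(1-\gamma)^2}-0.675-2r\bigl[(1-r)^{-3}-1\bigr].
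\eqno{(22)}$$

For $k\ge4$,
$$M_{k+1}=\sum_{|\beta|=k}\sum_i\frac{\beta_i+1}{k+1}
N_{\beta+e_i}d^\circ_{\beta+e_i}
=\sum_{|\beta|=k}N_\beta d^\circ_\beta
\sum_i\frac{\chi_{\beta_i}}{\chi_k}\le nM_k.$$
Consequently
$$A\le0.675+\Bigl(0.135+0.9r-\frac{50}{27}r^2\Bigr)
+\frac{105}{128}\,\frac{x^2(x+2r)}{1-x}.$$
For $0\le r\le0.2$, multiplying out shows that
$$\frac{x^2(x+2r)}{1-x}
=\frac{0.091125+0.2025r-0.45r^2+\frac5{27}r^3}{0.55+r/3}
\le0.166+0.27r-0.8r^2.$$
Therefore
$$A\le0.947+1.13r-2.5r^2.\eqno{(23)}$$

For $n=2$ and $n=3$, formulas (21)--(23) give the following.
$$\begin{array}{c|cc|ccc|c}
n&r&\gamma&c_nr\le&S\le&V\le&c_nr+S+V\le\\ \hline
2&27/140&8/35&0.022&0.779&0.164&0.965\\
3&27/200&9/50&0.060&0.746&0.144&0.950
\end{array}$$
For $n\ge4$ we have $0<r\le27/260$. On this interval
$(1-\gamma)^{-2}\le1.148+2.4r$, since the left side is convex in $r$
and equals $(15/14)^2$ and $(13/11)^2$ at the endpoints. Now (22) and
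(23) give $S\le0.413+3.58r-6r^2$. Also
$c_nr\le(n-3)r=0.45-\frac{10}3r$. Hence
$$c_nr+S+V\le0.959+0.6r-6r^2\le0.974.$$
All three numbers in (19) are less than $0.98$, and (11) is proved.

\medskip
\emph{Step 5. Conclusion.}
For $r=r_n$, formula (20) gives
\begin{align*}
\sum_{k\ge1}H_kr^k&\ge(0.45-r/3)(1.12+0.805r+0.52r^2+r^3)\\
&\ge0.504-0.012r-0.035r^2>1/2.
\end{align*}
So $\rho_n<r_n$, and (6) follows from (11) and Lemma 1.

The function $1/(1-s)$ belongs to $\mathcal P(D_1)$ and has
$u_\alpha=h_\alpha$. Hence equality holds in (6) for hypercones. If
$D\ne D_1$, then $D$ contains a point $z$ with $\sum|z_j|=1+\eta>1$.
For every $G\in\mathcal P(D)$ we then have
$\sum\delta_j\ge\sum\delta_j|z_j|\ge\eta$, and (11) gives
$$\sum_{\alpha\ne0}u_\alpha r^{|\alpha|}
\le\sum_{k\ge1}H_kr^k-\frac{\eta r}{50},\qquad r\le r_n.$$
The right side is less than $1/2$ for some $r\in(\rho_n,r_n)$. Thus
$B_n(D)>\rho_n$.

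\paragraph{Proof of Theorem 6.}
Put $q=p/(p-1)$ and $\nu=\frac12+\frac1p$. For $p\le2$ put
$\kappa=(epA_p/2)^{1/p}$. The letter $C$ denotes constants independent
of $n$, $k$ and $G$. We identify a set $I\subset\{1,\ldots,n\}$ with the
multi-index $\sum_{j\in I}e_j$, so that $d_I(D_p)=|I|^{-|I|/p}$.

\medskip
\emph{The upper estimates.}
As in \cite{BK,Bo,DGM}, we use a random polynomial whose degree is of
order $\log n$. Let
$$X(z)=\sum_{|I|=k+1}g_Iz^I,\qquad
W_k=\sup_{z\in D_p}\Bigl(\sum_{|I|=k}|z^I|^2\Bigr)^{1/2},$$
where the $g_I$ are independent standard complex Gaussian variables.
By the Cauchy--Schwarz inequality, the differential of the map
$z\mapsto(z^I)_{|I|=k+1}$ has Euclidean operator norm at most
$L=\sqrt{k+1}\,W_k$ on $D_p$. As $D_p$ is convex,
$\E|X(z)-X(w)|^2\le L^2\|z-w\|_2^2$ there.

The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that
$\E\sup Y\le\E\sup Z$ for bounded centered real Gaussian processes with
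$\E(Y_z-Y_w)^2\le\E(Z_z-Z_w)^2$ for all $z,w$. We apply it to $\re X(z)$
and $L\re\sum g_jz_j$, with independent standard complex Gaussian
$g_j$. This gives
$$\E\sup_{D_p}|X|=\E\sup_{D_p}\re X\le L\,\E\|(g_j)\|_q\le CLn^{1/q}.$$
Apply (2) to $X/\sup_{D_p}|X|$, multiply by $\sup_{D_p}|X|$ and take
expectations. The result is
$$B_n(D_p)^{k+1}\binom n{k+1}\le C(k+1)^{3/2}\,k^{k/p}W_k\,n^{1/q}.
\eqno{(24)}$$
For $k$ of order $\log n$ we have $\binom n{k+1}^{1/(k+1)}\sim en/k$.

If $p\le2$, then for $z\in D_p$ and $\lambda>0$,
$$\lambda^{2k}\sum_{|I|=k}|z^I|^2\le\prod_j(1+\lambda^2|z_j|^2)
\le\exp(A_p\lambda^p).$$
The choice $\lambda^p=2k/(pA_p)$ gives $k^{k/p}W_k\le\kappa^k$. Taking
$k=[(\log n)/q]$ in (24), we get
$B_n(D_p)\le(1+o(1))\,\kappa(\log n)/(qn)$.

If $p>2$, then
$W_k^2\le\sup_{D_p}\|z\|_2^{2k}/k!\le n^{k(1-2/p)}(e/k)^k$. Take
$k=[(\log n)/(2\nu)]$. Then (24) gives
$$B_n(D_p)\le(1+o(1))\,e^{-1/2}(k/n)^\nu n^{1/(2k+2)}
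\sim e^{1/p}\Bigl(\frac{\log n}{2\nu n}\Bigr)^\nu.$$
These are the required upper bounds.

\medskip
\emph{The lower estimate for $1<p\le2$.}
The idea of gaining a logarithm by separating one factor from each
monomial comes from work on the first Bohr radius \cite{DF,BDS}. To
obtain the exact constant we combine it with averaging over tori of a
suitable dimension.

For $t>0$ let $\theta=t^2/(1+t^2)$ and $m=m(k)=[k/\theta]+1$. By
Stirling's formula,
$$\lim_{k\to\infty}\Bigl[\binom mk\Bigl(\frac km\Bigr)^{2k/p}\Bigr]^{1/(2k)}
=t^{-1}\theta^{1/p}(1+t^2)^{1/(2\theta)}.$$
If $p<2$, the supremum defining $A_p$ is attained at a point $t$ where
$2\theta=p\log(1+t^2)=pA_pt^p$, and there the limit equals $\kappa$. If
$p=2$, the limit tends to $\sqrt e=\kappa$ as $t\to0$. So, given
$0<\kappa_1<\kappa$, we can fix $t$ such that
$$m^{2k/p}\Big/\binom mk\le Ck^{2k/p}\kappa_1^{-2k},\qquad k\ge0.
\eqno{(25)}$$

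Fix $0<c<\kappa_1/q$, and let $x=c\log n$ and $r=x/n$. From
$(1+t^2)^{p/2}\le1+t^p$ we get $A_p\le2/p$, so
$c<e^{1/p}(1-1/p)<1$. We show that the sum in (8) tends to zero
uniformly in $G\in\mathcal P(D_p)$.

Since $u_\alpha\le1$, the monomials divisible by some $z_j^2$
contribute at most $nr^2(1-r)^{-n}=n^{c-1+o(1)}$. The monomials $z^I$
with $|I|>3\log n$ contribute at most
$\sum_{k>3\log n}(ex/k)^k=o(1)$.

Now let $0\le k\le3\log n$. On $\overline{D_p}$, the Cauchy estimate on
disks of radius $1/(k+1)$ gives $\|\nabla P_{k+1}\|_q\le e(k+1)$. As
$q\ge2$,
$$\sum_j|\partial_jP_{k+1}(z)|^2\le e^2(k+1)^2n^{1-2/q}.$$
For a set $T$ of $m$ indices, integrate this over the torus on which
$|z_j|=m^{-1/p}$ for $j\in T$ and $z_j=0$ otherwise. Parseval's
identity yields
$$\sum_{I\subset T,\ |I|=k}\ \sum_{j\notin I}|b_{I\cup\{j\}}|^2
\le e^2(k+1)^2n^{1-2/q}m^{2k/p}.$$
The left side has $\binom mk(n-k)$ terms. When we average over $T$, all
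sets of size $k+1$ receive the same weight. So by (25) and the
Cauchy--Schwarz inequality, the mean of $u_I$ over $|I|=k+1$ is at most
$C(k+1)\kappa_1^{-k}n^{-1/q}$. The remaining terms of (8) therefore
contribute at most
$$Cn^{-1/q}\sum_{k\ge0}\frac{x^{k+1}}{k!}\kappa_1^{-k}
=Cx\,n^{c/\kappa_1-1/q}=o(1).$$
By Lemma 1, $B_n(D_p)\ge c(\log n)/n$ for large $n$, and $c$ can be
taken arbitrarily close to $\kappa/q$.

\medskip
\emph{The lower estimate for $p>2$.}
We adapt the argument of \cite{BPS}. It is proved there that for each
$\varepsilon>0$ there is $C$ such that the coefficients of any
homogeneous polynomial of degree $k$ have $\ell_{2k/(k+1)}$-norm at most
$C(1+\varepsilon)^k$ times its maximum modulus on the unit polydisk.
For $P_k$ this maximum is at most $n^{k/p}$. Since $d_\alpha(D_p)\le1$,
H\"older's inequality gives
$$\sum_{|\alpha|=k}u_\alpha\le C(1+\varepsilon)^kn^{k/p}Z_k^{(k-1)/(2k)},
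\qquad Z_k=\sum_{|\alpha|=k}d_\alpha(D_p)^2.$$
Fix $0<\varepsilon<1$, and put
$$\xi=\frac{(1-\varepsilon)\log n}{2\nu},\qquad
r=\frac{e^{1/p}}{1+\varepsilon}\Bigl(\frac\xi n\Bigr)^\nu.$$

Let $1\le k\le\log^2n$. We have
$d_\alpha(D_p)^2\le k^{-2k/p}\prod_j\alpha_j^{\alpha_j}$ and
$$\Bigl(\frac kn\Bigr)^k\sum_{|\alpha|=k}\prod_j\alpha_j^{\alpha_j}
\le\Bigl(1+\frac kn+\sum_{i=2}^k\Bigl(\frac{k^2}n\Bigr)^i\Bigr)^n
\le Ce^k.$$
Hence $Z_k\le C(enk^{-2\nu})^k$. Using $(e\xi/k)^k\le e^\xi$, we get
$$r^k\sum_{|\alpha|=k}u_\alpha\le Ckn^{-1/2}(e\xi/k)^{\nu k}
\le Ckn^{-\varepsilon/2}.$$
For $k>\log^2n$, the Parseval and Cauchy--Schwarz inequalities give
$$r^k\sum_{|\alpha|=k}u_\alpha\le(rn^{1/p})^k\binom{n+k-1}k^{1/2}
\le\Bigl(rn^{1/p}\sqrt{e(1+n/k)}\Bigr)^k
\le\bigl(C(\log n)^{\nu-1}\bigr)^k,$$
and $\nu<1$. So the sum in (8) again tends to zero uniformly in $G$.
Thus $B_n(D_p)\ge r$ for large $n$, and it remains to let
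$\varepsilon\to0$.

\section{Final Remarks}

\paragraph{Remark 2.}
Every $D_p$, $p>0$, is logarithmically convex and hence is a domain of
holomorphy. By Theorem 4, convexity in Theorem 5 cannot be weakened to
pseudoconvexity.

\paragraph{Remark 3.}
Aizenberg \cite{A2} defined the second Bohr radius for functions with
values in a convex domain other than $\C$, and proved that it does not
depend on that domain. Theorems 4--6 therefore hold in this setting
with the same constants.

\paragraph{Remark 4.}
Our results describe $B_n(D_p)$ as $p\to0$, at $p=1$, and
asymptotically in $n$ for $p>1$. For a fixed $p\in(0,1)$ we do not know
whether $nB_n(D_p)$ has a limit, or what its value would be.

\end{document}
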